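\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mB}{\mathsf{B}}

\begin{document}

\title{Extensive, repeatedly readable memory in athermal systems with frustrated interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a disordered lattice of $N$ bistable elements under athermal oscillatory shear stores a number of persistent memories proportional to $N$, provided that a finite fraction of its bonds is frustrated, however small the fraction and however weak the bonds. Earlier mechanisms in disordered systems give of order $\sqrt N$ bits. One strain cycle changes any chosen bit and no other, and one cycle at the training amplitude reads all the bits from avalanche sizes without erasing any. We also prove that frustration is necessary. Without it the capacity is subextensive at every coupling strength, and of order exactly $\sqrt N$ at weak coupling. In particular, the ferromagnetic random-field Ising model has only subexponentially many states reachable by a field history.
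\end{abstract}

\maketitle

A solid that cannot equilibrate can serve as a recording medium, because the state in which it comes to rest depends on how it was deformed. A disordered solid has exponentially many such states, but a uniform strain acts on all of its parts at once, and may reach very few of them. It is therefore not evident how much information can be written in this way, or whether that information survives being read.

Sheared suspensions remember several strain amplitudes, but without noise they do so only transiently \cite{keimnagel}. Fiocco, Foffi and Sastry \cite{ffs} found in simulations that a model glass and a spin model retain two amplitudes persistently without noise. Their readout destroys the memory, and they posed the problem of making it tolerate repeated reading. Later work traced such memories to bistable rearrangements, or hysterons, with approximate return-point memory \cite{adhikari,networks,global}, a property that is exact when all interactions are cooperative \cite{middleton,sethna}. For $N$ independent random hysterons, the reachable states correspond to the increasing subsequences of a random permutation \cite{terzi,ferrari}, and the capacity is of order $\sqrt N$ bits \cite{lifschitz,regev,review}. Amplitudes must be written in decreasing order, and one large cycle erases them all.

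Frustrated interactions allow further behavior, including orbits that close only after several cycles \cite{deutsch,keimpaulsen,vanhecke,lindemannagel}. Elements of period two have been built and named togglerons \cite{meulblok}. Closest to our question, Lindeman, Jalowiec and Keim \cite{latch} showed that frustrated pairs store nested amplitudes of one-sided driving. They again found a square-root capacity for a disordered ensemble, and a linear one when the thresholds are individually designed. Designed structures can also count cycles \cite{counting}, and can be read non-destructively with elastic waves \cite{watkins}.

In this letter we ask whether a \emph{disordered} system, driven by one quasistatic strain, can have a capacity proportional to its size and can be read without loss. For hysterons on a lattice we prove that it can, as soon as frustration is present. We then prove that no cooperative choice of couplings has extensive capacity.

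The model is the usual one of interacting hysterons \cite{keimpaulsen,vanhecke}, with reciprocal couplings, so that it has an energy landscape deformed by the strain $\gamma$. Each of the $N$ sites of a periodic cubic lattice in $d\ge2$ dimensions carries a variable $n_i\in\{0,1\}$, and
\begin{equation}
E=\sum_i(h_i-\gamma)n_i-\sum_{\langle ij\rangle}J_{ij}n_in_j .
\end{equation}
A site \emph{rises} from 0 to 1 when $\gamma>\alpha_i$ and \emph{falls} from 1 to 0 when $\gamma<\beta_i$, where
\begin{equation}
\begin{aligned}
\alpha_i&=h_i+w_i-\textstyle\sum_jJ_{ij}n_j,\\
\beta_i&=h_i-w_i-\textstyle\sum_jJ_{ij}n_j .
\end{aligned}
\end{equation}
Here $w_i\ge0$ is a barrier. Unstable sites flip one at a time at fixed strain, in any order. Each flip lowers $E$, so every avalanche ends. Each site has at most $q=4^d$ thresholds of either kind, one for each state of its neighbors. The observable is $\sum_in_i=-\partial E/\partial\gamma$, which gives the plastic part of the stress.

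All parameters are independent. The $h_i$ are standard Gaussians, the $w_i$ are uniform on $[0,W]$, and the $J_{ij}$ are uniform on $[-\kappa J,J]$ with $J>0$. Thus $\kappa\ge0$ controls the frustration. For $W=0$ the stable states are the single-flip minima of $E$, and we have a spin model.

A cycle of amplitude $A$ is the history $0\to A\to-A\to0$. We train the system by one cycle of amplitude $\Gamma$, starting from any stable state, and afterwards keep $|\gamma|\le\Gamma$. Let $\Omega$ be the number of configurations that can then be reached, so that $\log_2\Omega$ is the capacity. Positive constants $c,C$ may depend on the model parameters but not on $N$, and may change from line to line. ``With high probability'' means with probability tending to one as $N\to\infty$.

Our first result concerns frustrated systems.

\medskip\noindent
\textbf{Result I.} \emph{Let $\kappa>0$, and let either $0<\Gamma<W$, or $W=0$ and $0<\Gamma<J/3$. With high probability there are amplitudes $0<a_0<\dots<a_M<\Gamma$, with $M\ge cN$ and spacings at least $c/N$, and binary functions $z_1,\dots,z_M$ of the configuration, such that the following holds after training and after any further cycles.}

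\emph{(a) A cycle of amplitude $A\in(a_{k-1},a_k]$ flips $z_k$ and no other bit. A cycle with $A\le a_0$ or $a_M<A\le\Gamma$ flips no bit.}

\emph{(b) During a cycle of amplitude $\Gamma$, the sum $\sum_in_i$ jumps by one of two fixed amounts as $\gamma$ rises past each $a_k$. The bit $z_k$ is 1 exactly when the jumps at $a_{k-1}$ and $a_k$ differ.}
\medskip

Any word of $M$ bits can thus be written in at most $M$ cycles, in any order, so $cN\le\log_2\Omega\le N$. By (a), the reading cycle of (b) changes no bit, however often it is repeated.

The mechanism is a limit cycle of period two that is switched on at a single strain. We first take $W>0$. Consider a $2\times3$ block with sites numbered
\[
\begin{matrix}1&2&3\\6&5&4\end{matrix}
\]
and suppose that every neighbor $j$ of the block has $h_j>\Gamma+W+2dJ$. These neighbors are \emph{pinned}: they have $n_j=0$ throughout, and the block evolves by itself. Take a small $\epsilon>0$, put $\gamma_0=\Gamma-\epsilon/2$, and write the thresholds in the block as
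\begin{equation}
\begin{aligned}
\alpha_i&=\gamma_0+\epsilon X_i, & X_i&=X_i^0-g_i,\\
\beta_i&=-\gamma_0-\epsilon Y_i, & Y_i&=Y_i^0+g_i,
\end{aligned}
\label{eq:XY}
\end{equation}
where $g_i=\sum_jJ_{ij}n_j/\epsilon$. The ideal values are given in Table~\ref{tab:block}. They correspond to symmetric couplings and to $h_i=\epsilon(X_i^0-Y_i^0)/2$, $w_i=\gamma_0+\epsilon(X_i^0+Y_i^0)/2$. We fix $\epsilon$, independently of $N$, so small that these values lie inside the allowed ranges and that $\beta_i<-\Gamma/2$ and $\alpha_i>\Gamma/2$ in every state.

\begin{table}[b]
\caption{Ideal parameters of the block.\label{tab:block}}
\begin{ruledtabular}
\begin{tabular}{crrl}
$i$&$X_i^0$&$Y_i^0$&$g_i$\\ \hline
1&0&$-8$&$2n_2+6n_6$\\
2&1&$-7$&$2n_1+2n_3-2n_5$\\
3&1&$-14$&$2n_2+10n_4$\\
4&9&$-9$&$10n_3+8n_5$\\
5&1&1&$-2n_2+8n_4-4n_6$\\
6&1&$-1$&$6n_1-4n_5$
\end{tabular}
\end{ruledtabular}
\end{table}

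We call a block with pinned neighbors a \emph{toggle} if, in every state, each $X_i$ and $Y_i$ is within less than $1/4$ of its ideal value. We quote ideal values below; they are integers, so the tolerance preserves every strict comparison between them. Write $\gamma=\gamma_0+\epsilon x$ at positive strain and $\gamma=-\gamma_0-\epsilon y$ at negative strain. A site rises when $x>X_i$ and falls when $y>Y_i$. Sites rise only at positive strain and fall only at negative strain, so nothing happens while the strain returns to zero. Since $x,y\le1/2$, a threshold with ideal value at least 1 is never passed. We denote a state by its set of raised sites.

Training leaves a toggle in one of two states. At $\gamma=-\Gamma$ we have $Y_2\le-3$ in every state, so stability requires $n_2=0$. Then $Y_3\le-4$ and $Y_1\le-2$, so $n_3=n_1=0$. Then $Y_4,Y_6\le-1$, so $n_4=n_6=0$. The state is therefore $\emptyset$ or $\{5\}$, which we call $s=0$ and $s=1$.

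In both states $X_i\ge1$ for every unraised site except site 1, and in the state $\{5\}$ we have $Y_5=1$. Only site 1 can start an event. It does so at the \emph{trigger} $a=h_1+w_1$, for which $|x|<1/4$. The trigger is exactly the same in both states, because site 1 is not a neighbor of site 5. A cycle with $A\le a$ has no effect.

Now let $A>a$. If $s=1$, the rise of site 1 gives $X_6=-1$, while $X_2=X_3=X_4=1$. The avalanche has two sites and ends in $\{1,5,6\}$. If $s=0$, the rise of site 1 makes sites 2, 3, 4 and 5 rise in turn: each has $X_i\ge1$ until its predecessor has risen, and $X_i\le-1$ afterwards. Site 6 also rises, since $X_6\le-1$ for either value of $n_5$. This avalanche has six sites.

The negative half of the cycle reaches $y>-1/4$, and is listed in Table~\ref{tab:down}. At each step exactly one site is unstable. The state $\{1,\dots,6\}$ ends in $\{5\}$, and $\{1,5,6\}$ ends in $\emptyset$. Hence
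\begin{equation}
s\;\longmapsto\;
\begin{cases}s,&A\le a,\\ 1-s,&a<A\le\Gamma,\end{cases}
\label{eq:toggle}
\end{equation}
and in the second case the avalanche at $\gamma=a$ reveals the old value of $s$.

\begin{table}[t]
\caption{Ideal thresholds $Y_i$ of the raised sites during the negative half cycle, for $s=0$ (above) and $s=1$ (below). The bold entry marks the next site to fall.\label{tab:down}}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
State&$Y_1$&$Y_2$&$Y_3$&$Y_4$&$Y_5$&$Y_6$\\ \hline
123456&0&$\mathbf{-5}$&$-2$&9&3&1\\
13456&$-2$&&$\mathbf{-4}$&9&5&1\\
1456&$\mathbf{-2}$&&&$-1$&5&1\\
456&&&&$-1$&5&$\mathbf{-5}$\\
45&&&&$\mathbf{-1}$&9&\\
5&&&&&1&\\ \hline
156&$-2$&&&&$\mathbf{-3}$&1\\
16&$\mathbf{-2}$&&&&&5\\
6&&&&&&$\mathbf{-1}$
\end{tabular}
\end{ruledtabular}
\end{table}

Multiple memories follow because toggles have a finite density and distinct triggers. A given block is a toggle with a positive probability that is independent of $N$. The lattice contains of order $N$ blocks that are disjoint together with their neighbors, and these are independent. With high probability there are therefore at least $c_1N$ toggles, for some $c_1>0$.

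To separate their signals, let $Z$ count the pairs of distinct sites that have rising thresholds within $\eta/N$ of each other. Condition on the barriers and couplings. Given the field at one site of a pair, the pair is counted with probability at most $C\eta/N$, and disjoint pairs are independent. Thus $Z$ has mean at most $C\eta N$ and variance $O(N)$. For a small fixed $\eta$, Chebyshev's inequality gives $Z<c_1N/4$ with high probability. Discard the toggles whose site 1 belongs to such a pair, and order the triggers of the others as $a_0<\dots<a_M$. At least $c_1N/2$ toggles remain. While the strain rises, no other site in the sample can start an avalanche within $\eta/N$ of $a_k$. The jump of $\sum_in_i$ there is exactly 6 if $s_k=0$ and exactly 2 if $s_k=1$.

We now store the bits in differences, as in transition coding:
\begin{equation}
z_k=s_{k-1}+s_k \pmod 2 .
\end{equation}
By Eq.~(\ref{eq:toggle}), a cycle with $a_{k-1}<A\le a_k$ flips $s_0,\dots,s_{k-1}$, and so changes only $z_k$. A cycle with $A\le a_0$ flips no toggle. One with $A>a_M$ flips them all, and leaves every difference unchanged. This proves Result I for $W>0$.

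In the spin model, $W=0$, two extra spins replace each barrier. Attach to each site $i$ of the block a tail $i',i''$ pointing away from the other row, and pin the neighbors of the resulting $6\times3$ block. Keep the seven couplings of Table~\ref{tab:block}, set those between different tails to zero, and take
\begin{gather*}
h_i=\gamma_0+\epsilon X_i^0,\quad h_{i'}=\tfrac52\gamma_0,\quad h_{i''}=\tfrac32\gamma_0,\\
J_{ii'}=2\gamma_0+\epsilon(X_i^0+Y_i^0),\quad J_{i'i''}=3\gamma_0 .
\end{gather*}
The single threshold of site $i$ is the $\alpha_i$ of Eq.~(\ref{eq:XY}) when $n_{i'}=0$, and the $\beta_i$ when $n_{i'}=1$. The threshold of $i''$ is $\pm3\gamma_0/2$, so $i''$ follows $i'$. Up to $O(\epsilon)$, the threshold of $i'$ is $\gamma_0/2$ times $5,1,-1,-5$ for $(n_i,n_{i''})=00,10,01,11$. A tail that agrees with its site is therefore inert, and it follows a rise near $\gamma_0$ or a fall near $-\gamma_0$. At $\gamma=-\Gamma$, stability forces the three spins to agree.

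We must also check that no site flips back before its tail has followed. This could only happen through a negative bond, 2--5 or 5--6, whose two ends flip in the same avalanche. Both ends do so only in the six-site avalanche, where $X_2,X_5,X_6\le-1$ from the moment each site rises. The previous analysis thus applies, with jumps of 18 and 6. It tolerates small changes of all parameters, so these blocks also have a finite density. This completes the proof of Result I.

Frustration cannot be dispensed with. One might expect cooperative avalanches to give a large capacity too, since they also carry information between sites. Indeed, it has been suggested that the states of the ferromagnetic random-field Ising model reachable from saturation, known as H-states \cite{basso}, are exponentially numerous (see Sec.~VI of Ref.~\cite{detcheverry}). Our second result excludes this.

\medskip\noindent
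\textbf{Result II.} \emph{Fix arbitrary $0\le w_i\le W$ and $0\le J_{ij}\le J$. With high probability over the fields, and simultaneously for all $\Gamma$ and all initial states,}
\begin{equation}
\ln\Omega\le CN^{(d+1)/(d+2)}\ln N .
\label{eq:all}
\end{equation}
\emph{If $\theta=8d^2J/\sqrt{2\pi}<1$, then}
\begin{equation}
\ln\Omega\le C\sqrt N .
\label{eq:weak}
\end{equation}
\emph{On any graph of bounded degree, and at any coupling, $\ln\Omega\le CN\ln\ln N/\ln N$. Conversely, in the lattice model with $\kappa=0$ and fixed $0<\Gamma<W$, we have $\ln\Omega\ge c\sqrt N$ with high probability.}
\medskip

The H-states are the case $W=0$, $J_{ij}=J$, with $\Gamma$ large enough to saturate the sample. To prove the upper bounds we describe each reachable state by a word. We then show that the word is fixed by a short list of coincidences between avalanches.

We begin with the standard consequences of $J_{ij}\ge0$ \cite{middleton,sethna,munganterzi}. Raising a site can only lower the thresholds of the others. Increasing the strain to $x$ from a stable state $P$ therefore causes only rises. It leads, in any order of flips, to the smallest set $U_xP\supseteq P$ outside which every site has $\alpha_i\ge x$. Likewise, decreasing the strain to $y$ from $Q$ leads to the largest set $D_yQ\subseteq Q$ in which every site has $\beta_i\le y$. (From here on $x$ and $y$ are unscaled strains.) Both maps are increasing in the set and in the strain, and
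\begin{equation}
\begin{aligned}
P\subseteq P'\subseteq U_xP\ &\Rightarrow\ U_xP'=U_xP,\\
D_yQ\subseteq Q'\subseteq Q\ &\Rightarrow\ D_yQ'=D_yQ .
\end{aligned}
\label{eq:sandwich}
\end{equation}

A \emph{loop} has ends $(y,P)$ and $(x,Q)$ with $U_xP=Q$ and $D_yQ=P$. Training produces a loop. If it passes through $Q_1$ at $\Gamma$ and $P_0$ at $-\Gamma$, then $Q_0=U_\Gamma P_0\subseteq Q_1$, and Eq.~(\ref{eq:sandwich}) gives $D_{-\Gamma}Q_0=P_0$. By the same equation, a loop can be \emph{narrowed} to another loop by replacing its top with $(x',U_{x'}P)$ for $x'\le x$, or its bottom with $(y',D_{y'}Q)$ for $y'\ge y$.

Every reachable state is an end of a loop obtained from the training loop by narrowings. It suffices to show that a monotonic sweep from such an end finishes at such an end, and we use induction on the number of narrowings. A sweep that finishes in $[y,x]$ is itself a narrowing. From either end, a sweep to $\gamma>x$ gives $U_\gamma P=U_\gamma Q$, and a sweep to $\gamma<y$ gives $D_\gamma P=D_\gamma Q$. It is then equivalent to a sweep from the end that the loop shares with its parent, which closes the induction. In particular, all reachable states lie between $P_0$ and $Q_0$, and one visit to $\Gamma$ erases everything written since training.

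List the distinct rising thresholds below $\Gamma$ as $u_1>u_2>\cdots$, and the distinct falling thresholds above $-\Gamma$ as $v_1<v_2<\cdots$. Each list has at most $R=qN$ entries, and almost surely each entry belongs to a unique site. Any sequence of narrowings is equivalent to a word in two moves. The $k$th move $\mT$ replaces $Q$ by $U_{u_k}P$, and the $l$th move $\mB$ replaces $P$ by $D_{v_l}Q$. We allow all words, even those that lead to $y>x$.

The $k$th $\mT$ removes from $Q$ the avalanche that occurs in $U_{u_k}P$ when the strain passes $u_k$. Unless it is empty, this avalanche is connected and contains the site of $u_k$, because any other site rises only after a neighbor has risen. Similarly, the $l$th $\mB$ adds to $P$ a connected avalanche started at $v_l$. The sites of these avalanches obey, respectively,
\begin{equation}
h_i+w_i-u_k\in[0,2dJ],\quad h_i-w_i-v_l\in[0,2dJ].
\label{eq:window}
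\end{equation}
Each move deletes its avalanche from $Q\setminus P$, so the avalanches of one word are disjoint. Also, a move $\mB$ enlarges $P$, and so can only shrink the avalanche of the pending $\mT$.

If the two pending avalanches are disjoint, the two moves commute. Indeed, let $P'=D_{v_l}Q$ and $Q'=U_{u_k}P$. Disjointness means $P\subseteq P'\subseteq Q'\subseteq Q$, and by Eq.~(\ref{eq:sandwich}) both orders give $(P',Q')$. For each final pair $(P,Q)$, choose a word with the fewest pairs of letters in which $\mB$ precedes $\mT$. Call each adjacent pair $\mB\mT$ in it a \emph{corner}. Just before a corner the two pending avalanches must intersect, since otherwise we could exchange the letters. The threshold pairs $(u_k,v_l)$ of successive corners form a \emph{chain}, with $u$ strictly decreasing and $v$ strictly increasing. The chain and the total numbers of the two letters determine the word, and $\Omega$ is at most twice the number of chosen words.

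Randomness enters through a bound on chains. Label thresholds by their site and the state of its neighbors. Each equals $h_i+t$ with $|t|\le W+2dJ$. Its density is thus at most the envelope of these shifts of the Gaussian, which has a finite integral $\lambda\ge1$. Cut the real line into $m$ intervals, each carrying $\lambda/m$ of this integral, and so cut the $(u,v)$ plane into $m^2$ cells. Every chain lies in a \emph{staircase}, a path of $2m-1$ cells with $u$ decreasing and $v$ increasing. There are fewer than $4^m$ staircases.

A given threshold pair lies in a given staircase with probability at most $2\lambda^2/m$. For two different sites this follows from independence. For one site, $u$ and $v$ increase together with $h_i$, so any two cells of the staircase that the pair can visit share a row or a column. The event is then contained in one row and one column, and has probability at most $2\lambda/m$.

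Suppose now that for each staircase we have a family of events whose probabilities sum to $\mu\le Cm$. Let each event depend only on the fields in a specified set of sites, its support. By independence, $k$ events with disjoint supports occur with probability at most $\mu^k/k!\le(e\mu/k)^k$ \cite{erdos}. Choose $k\ge\max(3m,2e\mu)$ and sum over the staircases. For a constant $C'$, we obtain:

\smallskip\noindent
$(\ast)$ \emph{With probability at least $1-2^{-m}$, no staircase has $C'm$ occurring events with disjoint supports.}
\smallskip

To prove Eq.~(\ref{eq:all}), fix an integer $S$. Call an avalanche \emph{large} if it has more than $S$ sites, and a threshold pair \emph{close} if its sites are within lattice distance $2S$. There are at most $CNS^d$ close pairs. We apply $(\ast)$, with $m=\lceil(NS^d)^{1/2}\rceil$, to the events that a close pair lies in the staircase. A chain uses each site at most $2q$ times, so a fraction $1/(4q)$ of its pairs can be chosen with disjoint sites. With high probability, every chain therefore has at most $Cm$ close pairs.

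Compare a chosen word with the following rule: before each $\mT$, make moves $\mB$ for just as long as the pending $\mT$ avalanche is large. Call a $\mT$ \emph{exceptional} if the run of $\mB$'s before it disobeys the rule. We claim that an exceptional $\mT$ has a large avalanche, or immediately follows a $\mB$ with a large avalanche, or ends a corner whose pair is close.

To see this, suppose that none of the three holds. If the $\mT$ does not immediately follow a $\mB$, it obeys the rule. Otherwise it ends a corner, and before that corner the pending $\mT$ avalanche met the $\mB$ avalanche. The latter is not large and the pair is not close, so the former was large. It was then large at every earlier step of the run, since moves $\mB$ only shrink it. The rule is again obeyed, which proves the claim.

A word has at most $N/S$ large avalanches, because they are disjoint. It thus has at most $F=\lceil N/S+Cm\rceil$ exceptions. The word can be reconstructed from the totals of its two letters, the indices of its exceptional $\mT$'s, and the nondecreasing list of the numbers of $\mB$'s that precede them. Hence
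\begin{equation}
\Omega\le2(R+1)^2\binom{R+F}{F}^2 .
\label{eq:count}
\end{equation}
The choice $S=\lceil N^{1/(d+2)}\rceil$ gives $F\le CN^{(d+1)/(d+2)}$ and proves Eq.~(\ref{eq:all}). On a graph with degrees at most $\Delta\ge2$, replace $2d$ by $\Delta$, so that $q=2^\Delta$, and take $S=\lfloor\ln N/(4\ln\Delta)\rfloor$. There are at most $CN^{3/2}$ close pairs, so we may take $m=\lceil N^{3/4}\rceil$. Then $F$ is of order $N/\ln N$, and Eq.~(\ref{eq:count}) gives the stated bound.

At weak coupling, large avalanches are rare and we can count the chains directly. Call a threshold pair an \emph{$r$-contact} if its sites are the ends of a self-avoiding path of $r$ sites, each interior site of which satisfies one of the two conditions (\ref{eq:window}). Every corner is an $r$-contact for some $r\ge1$, since its two connected avalanches intersect. Given the fields at the ends, the interior sites qualify independently, each with probability at most $4dJ/\sqrt{2\pi}=\theta/(2d)$. At most $(2d)^{r-1}$ paths start at each site. The mean number of $r$-contacts is therefore at most $CN\theta^r$, and their mean number in a given staircase is at most $CN\theta^r/m$.

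With high probability there are no contacts with $r>r_*=\lceil2\ln N/\ln(1/\theta)\rceil$. For each $r\le r_*$, apply $(\ast)$ to the $r$-contacts, with $m_r=\lceil(N\theta^r)^{1/2}+\ln N\rceil$. The total failure probability is at most $r_*N^{-\ln2}$, which tends to zero. As supports we take balls of radius $r$ around the first site, and each meets the supports of at most $Cr^{2d}$ possible $r$-contacts. Every staircase therefore holds at most $Cr^{2d}m_r$ of these contacts, and the number of chains made of them is at most $4^{m_r}2^{Cr^{2d}m_r}$. Splitting the corners of a word according to their smallest $r$, we find
\begin{equation}
\ln\Omega\le C\ln N+C\sum_{r\le r_*}r^{2d}m_r\le C\sqrt N ,
\end{equation}
which is Eq.~(\ref{eq:weak}).

The lower bound is the familiar nesting of independent hysterons. A site whose neighbors are pinned has fixed thresholds $h_i\pm w_i$, with a joint density bounded below on $[\Gamma/2,\Gamma]\times[-\Gamma,-\Gamma/2]$. Cut $[\Gamma/2,\Gamma]$ into $m=\lceil\sqrt N\rceil$ equal intervals $I_k$. Consider of order $N$ sites that are disjoint together with their neighbors. Independently, each has pinned neighbors and thresholds in a given square $I_k\times(-I_k)$ with probability at least $c/m^2$. The number of occupied squares has mean at least $cm$. Its variance is at most $m$, because occupancies are negatively correlated. With high probability we thus obtain $c\sqrt N$ strictly nested hysterons. They can be set arbitrarily, from the outermost inwards, by taking the strain just past one threshold of each. This completes the proof of Result II.

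To summarize, frustration decides whether a disordered lattice under one quasistatic strain has extensive memory. With cooperative couplings, the square-root law of independent hysterons holds at weak coupling, the capacity is subextensive at any coupling, and a cycle at the training amplitude erases what was written. With any $\kappa>0$ the capacity is of order $N$, and the same cycle reads every bit and erases none. Within this model, this solves the problem of repeated reading posed in Ref.~\cite{ffs}.

The result has limits. Toggles are rare regions, so the constant in Result I is very small, and we make no claim for samples of the size used in simulations. The addresses $a_k$ depend on the sample, must be known, and require a strain resolution of order $1/N$. Each bit records the parity of the number of cycles in its interval, and reading preserves the bits but need not restore the rest of the sample. The proof uses the finite range of the interactions, so it does not cover the elastic couplings of a particle glass. It also remains open whether the $\sqrt N$ law holds for cooperative lattices at strong coupling. On the other hand, the tolerance of a toggle does not shrink with $N$, and it is the disorder that supplies the distinct addresses. A set of nominally identical six-element units, built to a fixed accuracy, would therefore store about one bit per unit.

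\end{document}
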